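# A short proof of the limit law for the deepest leaves of a random binary tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodini, Genitrini and Nurligareev determined the limit law of the number of deepest leaves in a uniform binary tree. Their proof analyses the Catalan iteration uniformly in a complex neighbourhood of its singularity. We prove their theorem in full without that analysis. Deleting the last level of the tree gives an exact identity for binomial moments. Rémy's bijection shows that the law changes little from one size to the next. Every subsequential limit therefore solves an Abel equation, and convexity identifies the solution.

## 1. The theorem

Let $\mathcal T_n$ be the set of plane binary trees with $n$ internal vertices, hence with $n+1$ leaves. The Catalan numbers $C_n=|\mathcal T_n|=\frac1{n+1}\binom{2n}n$ satisfy $C_{n+1}\le 4C_n$ and $C_n\sim 4^n/\sqrt{\pi n^3}$.

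For a tree $T$, let $|T|$ be its number of internal vertices, $h(T)$ its height, and $X(T)$ its number of leaves at depth $h(T)$. Write $h_n$ and $X_n$ for the last two quantities when $T$ is uniform in $\mathcal T_n$. For $n\ge1$, $X_n$ is even. For $k\ge1$ put
$$F_k(z,y)=\sum_{T:\,h(T)=k}z^{|T|}y^{X(T)/2},\qquad F_k(y)=F_k(\tfrac14,y).$$

Let $D=\{x\in\mathbb C:|x-2|<2\}$, and let
$$f(y)=\Bigl(1+\frac y4\Bigr)^2,\qquad g(x)=x-\frac{x^2}4,\qquad V(x)=\frac4x+\log\frac x4 .$$
Logarithms are principal, and $f^k,g^k$ denote iterates. The *Fatou coordinate* of $g$ is
$$\Phi(x)=\lim_{k\to\infty}\bigl(V(g^k(x))-k\bigr),\qquad x\in D. \tag{1}$$
Lemma 3 shows that this limit exists and is analytic. It is the function $\Phi$ of [1, Lemma 7], whose defining series has partial sums $V(g^k(x))-k$. Finally, set
$$K(y)=\sum_{m\ge1}K^{[m]}y^m:=4\bigl(\Phi(1-y/4)-\Phi(1)\bigr),\qquad |y|<4 .$$

**Theorem** (Bodini–Genitrini–Nurligareev [1, Theorem 8 and Proposition 15]).

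**(a)** $k^2F_k(y)\to K(y)$ locally uniformly for $|y|<4$. In particular, $K^{[m]}=\lim_k k^2[y^m]F_k(y)$.

**(b)** $K\bigl((1+y/4)^2\bigr)=K(y)+4$ for $|y|<4$, and $K(1)=4$.

**(c)** For every $p\ge1$, $K^{[m]}=4^{-m}\bigl(16-\frac4m+O(m^{-p})\bigr)$. In particular, $K$ has radius of convergence $4$.

**(d)** For every $m\ge1$, the limit $\kappa^{[m]}=\lim_n\mathbb P(X_n=2m)$ exists and equals $K^{[m]}/4$. Consequently $\sum_m\kappa^{[m]}=1$, and $\kappa^{[m]}=4^{1-m}\bigl(1-\frac1{4m}+O(m^{-p})\bigr)$ for every $p$.

### Previous work and what is new

The only earlier proof known to us is that of [1], which extends the analysis of tree height by Flajolet and Odlyzko [3]. Most of its work goes into (d). It estimates $[y^m]F_k(z,y)$ for complex $z$ near $1/4$, finds a scaling profile in the variable $k\sqrt{1-4z}$, sums over three ranges of $k$, continues the sum analytically, and applies a transfer theorem. This takes eleven intermediate results (numbers 1–6 and 10–14 there).

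The main novelty here is the proof of (d). Those eleven results are replaced by two bijections (§2) and a compactness and convexity argument (§4). The variable $z$ stays at $1/4$ throughout. The argument also shows that all moments of $X_n$ converge, which [1] proves for the mean. In (c), one application of Cauchy's inequality replaces the continuation of $\Phi$ to a sector and a second use of the transfer theorem.

Several ingredients are known, and we reprove what we need of each.

- The recurrence behind Lemma 1 appears in [2, §2.2].
- The bijection in Lemma 2 is Rémy's [7].
- The construction of $\Phi$ is classical [6, §10]. Its polynomial corrections, and the deduction of (a) and (b), follow [1].
- The convexity argument is of Bohr–Mollerup type. It is classical for Abel's equation and for invariant measures of branching processes [4, 5, 8].

The proof of the Theorem occupies §§2–4. The appendix, which that proof does not use, recovers the auxiliary singular expansion of [1, Theorem 6].

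## 2. Two bijections

**Lemma 1.** *For $n,m\ge1$ and $k\ge0$,*
$$\mathbb E\binom{X_n}{m}=\frac{C_{n+m}}{C_n}\,\mathbb P(X_{n+m}=2m)\le 4^m, \tag{2}$$
$$4F_{k+1}(y)=f^k(y)-f^k(0). \tag{3}$$
*In particular, each moment of $X_n$ is bounded in $n$.*

*Proof.* Take a tree $T$, choose $m\ge1$ of its deepest leaves, and give each of them two children. The new tree has size $|T|+m$, height $h(T)+1$ and exactly $2m$ deepest leaves. This is a bijection, whose inverse deletes the last level. Counting by size gives (2).

Counting by height gives, for $k\ge1$,
$$F_{k+1}(y)=\sum_{h(T)=k}4^{-|T|}\Bigl((1+y/4)^{X(T)}-1\Bigr)=F_k(f(y))-F_k(f(0)).$$
Since $F_1(y)=y/4$, (3) follows by induction. ∎

**Lemma 2.** *For every $j$, $\ \mathbb P(X_{n+1}=j)-\mathbb P(X_n=j)\to0$ as $n\to\infty$.*

*Proof.* Choose uniformly a tree $T\in\mathcal T_n$, one of its $2n+1$ vertices $v$, and a side (left or right). In the place of $v$, put a new vertex with two children: a new leaf $\ell$ on the chosen side, and $v$ with its subtree on the other. Call the result $T'$.

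This is a bijection onto the pairs $(T',\ell)$ with $T'\in\mathcal T_{n+1}$ and $\ell$ one of its $n+2$ leaves. The inverse deletes $\ell$ and lets its sibling replace their parent. Hence $(T',\ell)$ is uniform too, and it suffices to show that $\mathbb P(X(T)\ne X(T'))\to0$.

Call a vertex *deep* if it is a deepest leaf or an ancestor of one. A tree has at most $X(h+1)$ deep vertices. Suppose that $v$ is deep in neither $T$ nor $T'$. Then $\ell$ is not a deepest leaf of $T'$, because it has the same depth there as $v$. So the deepest leaves of both trees are among the leaves of $T$ outside the subtree at $v$. These leaves have the same depths in both trees, and therefore $X(T)=X(T')$.

Now $v$ is a uniform vertex of $T$. It is also the sibling of a uniform leaf of $T'$, and distinct leaves have distinct siblings. Thus
$$\mathbb P\bigl(X(T)\ne X(T')\bigr)\le\frac{\mathbb E[X_n(h_n+1)]}{2n+1}+\frac{\mathbb E[X_{n+1}(h_{n+1}+1)]}{n+2}. \tag{4}$$

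A crude bound on the height finishes the proof. Count triples consisting of a tree in $\mathcal T_n$, a vertex $u$, and a leaf of the subtree at $u$. Cutting at $u$ turns such a triple into two trees, each with a marked leaf. The number of triples is therefore
$$\sum_{i=0}^n\binom{2i}i\binom{2n-2i}{n-i}=4^n.$$
A tree of height $h$ contributes at least $1+2+\dots+(h+1)$ triples, by taking $u$ on a longest branch. Hence $\mathbb E(h_n+1)^2\le2\cdot4^n/C_n=O(n^{3/2})$. Since $\mathbb EX_n^2$ is bounded, the Cauchy–Schwarz inequality shows that the right side of (4) is $O(n^{-1/4})$. ∎

## 3. The function $K$

**Lemma 3.** *The limit (1) exists locally uniformly on $D$, and $\Phi(g(x))=\Phi(x)+1$. Every derivative of $\Phi-V$ is bounded on the disc $|x-1|<1$.*

*Proof.* Let $x\in D$ and write $x_k=g^k(x)$. With $\omega=4/x$, the disc $D$ becomes the half-plane $\operatorname{Re}\omega>1$, and $4/g(x)=\omega+1+\frac1{\omega-1}$. So $x_k\in D$ and $\operatorname{Re}(4/x_k)>k+1$. Also $|g(x)/x|=|1-x/4|<1$ on $D$. Hence
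$$|x_k|\le\min\Bigl(|x|,\frac4{k+1}\Bigr). \tag{5}$$

The function
$$V(g(x))-V(x)-1=\frac{x}{4-x}+\log\Bigl(1-\frac x4\Bigr)$$
extends analytically to $|x|<4$ and is $O(x^2)$ at $0$. Fix $p\ge1$. Since $g(x)^j-x^j=-\frac j4x^{j+1}+O(x^{j+2})$, we can choose $c_1,\dots,c_{2p}$ successively so that $W(x)=V(x)+\sum_{j=1}^{2p}c_jx^j$ satisfies
$$\varepsilon(x):=W(g(x))-W(x)-1=O(x^{2p+2}).$$
Telescoping gives $W(x_k)-k=W(x)+\sum_{j<k}\varepsilon(x_j)$. By (5), for each $r<4$ we have $\varepsilon(x_j)=O\bigl(|x|^{2p}(j+1)^{-2}\bigr)$ uniformly for $x\in D$ with $|x|\le r$. Also $W(x_k)-V(x_k)\to0$ uniformly. So (1) converges locally uniformly, and for some constant $M$,
$$|\Phi(x)-W(x)|\le M|x|^{2p}\qquad(x\in D,\ |x|\le3).$$
The equation $\Phi\circ g=\Phi+1$ is immediate from (1).

Now let $|x-1|<1$. Then $|x-2|^2+|x|^2=2+2|x-1|^2<4$, so $|x-2|<2-|x|^2/4$. The closed disc of radius $|x|^2/4$ about $x$ thus lies in $D$, and its points have modulus at most $\frac32|x|<3$. Cauchy's inequality on this disc gives
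$$\bigl|(\Phi-W)^{(p)}(x)\bigr|\le p!\,M\,\frac{(\frac32|x|)^{2p}}{(|x|^2/4)^p}=p!\,M\,9^p .$$
As $W-V$ is a polynomial, $(\Phi-V)^{(p)}$ is bounded on $|x-1|<1$. ∎

The maps $f$ and $g$ are conjugate:
$$1-f(y)/4=g(1-y/4). \tag{6}$$

**Proof of (a).** Locally uniformly on $D$ we have $V(x_k)=k+\Phi(x)+o(1)$. Multiplying by $x_k$, which tends to $0$, gives $kx_k\to4$. Hence $\log(x_k/4)=-\log k+o(1)$, and
$$4/x_k=k+\log k+\Phi(x)+o(1).$$
Take $x=1-y/4$ and put $a_k=g^k(1)$. By (3) and (6),
$$k^2F_{k+1}(y)=k^2(a_k-x_k)=\frac{(ka_k)(kx_k)}4\Bigl(\frac4{x_k}-\frac4{a_k}\Bigr)\longrightarrow4\bigl(\Phi(x)-\Phi(1)\bigr)=K(y),$$
locally uniformly for $|y|<4$. ∎

**Proof of (b).** By (6) and Lemma 3, $K(f(y))=K(y)+4$. Taking $y=0$ gives $K(1)=4$. ∎

**Proof of (c).** By Lemma 3,
$$K(4s)=\frac{16}{1-s}+4\log(1-s)+B(s),$$
where every derivative of $B$ is bounded on $|s|<1$. A bounded analytic function on the unit disc has bounded Taylor coefficients. Applied to $B^{(p)}$, this gives $[s^m]B(s)=O(m^{-p})$. So $4^mK^{[m]}=16-4/m+O(m^{-p})$. ∎

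## 4. The limit law: proof of (d)

By (2), the sequence $(X_n)$ is tight. Suppose that $X_n\to X$ in law along a subsequence, so that $X\in\{2,4,6,\dots\}$. For $y\ge0$ let $H(y)=\mathbb E\,y^{X/2}\in[0,\infty]$. It suffices to show that $H=K/4$ on $(0,1]$. Then every subsequential limit satisfies $\mathbb P(X=2m)=K^{[m]}/4$, and so the whole sequence converges to this law.

Fix $m\ge1$ and pass to the limit in (2) along the subsequence. The left side tends to $\mathbb E\binom Xm$, because the higher moments of $X_n$ are bounded. On the right side, $C_{n+m}/C_n\to4^m$. By Lemma 2, $\mathbb P(X_{n+m}=2m)$ has the same limit as $\mathbb P(X_n=2m)$. Therefore
$$\mathbb E\binom Xm=4^m\,\mathbb P(X=2m)\qquad(m\ge1). \tag{7}$$
Multiply by $(y/4)^m$ and sum over $m\ge1$. All terms are nonnegative, and the binomial theorem gives
$$H(f(y))=H(y)+1\qquad(y\ge0). \tag{8}$$

Let $0<y\le1$ and $k\ge1$. Since $f$ is increasing on $[0,\infty)$ and $f(0)=1$,
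$$f^{k-1}(0)<f^k(0)<f^k(y)\le f^{k+1}(0).$$
By (8) and $H(0)=0$, the values of $H$ at these four points are $k-1$, $k$, $k+H(y)$ and $k+1$. By (3), the distances from $f^k(0)$ to the other three points are $4F_k(1)$, $4F_{k+1}(y)$ and $4F_{k+1}(1)$.

The series $H$ has nonnegative coefficients, so it is finite and convex on $[0,f^{k+1}(0)]$. Comparing the slopes of the three chords with an endpoint at $f^k(0)$ gives
$$\frac1{F_k(1)}\le\frac{H(y)}{F_{k+1}(y)}\le\frac1{F_{k+1}(1)} .$$
Multiply by $F_{k+1}(y)$ and let $k\to\infty$. By (a) and (b), both bounds tend to $K(y)/K(1)=K(y)/4$. Hence $H(y)=K(y)/4$, and the Theorem is proved. ∎

**Remarks.**

1. Since all moments of $X_n$ are bounded, they all converge to those of $X$. The cases $m=1,2$ of (7) give
$$\mathbb EX_n\to4\kappa^{[1]},\qquad \operatorname{Var}X_n\to32\kappa^{[2]}+4\kappa^{[1]}\bigl(1-4\kappa^{[1]}\bigr).$$
2. By (c), $X$ is unbounded. So (7) shows that every $\kappa^{[m]}$ is positive.
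3. Equation (7) says that $(4^m\kappa^{[m]})_{m\ge1}$ is an invariant measure of the critical Galton–Watson process with offspring law $\mathrm{Bin}(2,\frac12)$.

## Appendix. The singular expansion (not used above)

In [1], part (d) is deduced from the following statement. For completeness we show that it can be recovered afterwards from two telescoping identities. Put $\tau=\sqrt{1-4z}$, $C(z)=\sum_nC_nz^n=(1-\tau)/(2z)$, and
$$G^{[m]}(z)=\sum_{n\ge1}C_n\,\mathbb P(X_n=2m)\,z^n .$$

**Proposition** ([1, Theorem 6]). *There are $R>1/4$ and $0<\theta<\pi/2$ such that $G^{[m]}$ continues analytically to $\Delta=\{z\neq\frac14:|z|<R,\ |\arg(z-\frac14)|>\theta\}$. As $z\to\frac14$ in $\Delta$,*
$$G^{[m]}(z)=G^{[m]}(\tfrac14)-\tfrac12K^{[m]}\tau+o(\tau).$$

*Proof.* All estimates are uniform in $|y|\le1$. Let $f_z(y)=(1+zy)^2$. The proof of (3) gives $F_{k+1}(z,y)=z\bigl(f_z^k(y)-f_z^k(0)\bigr)$. Define
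$$u_k=\tfrac14(1-\tau)^2-z^2f_z^k(y),\qquad S=\sum_{k\ge0}u_k .$$
Each $u_k$ is a polynomial in $\tau$ and $y$, and $zG^{[m]}(z)=-[y^m]S$. Direct calculation gives
$$u_{k+1}=u_k(1-\tau-u_k),\qquad \tau+u_{k+1}=(\tau+u_k)(1-u_k). \tag{9}$$
The value of $u_k$ at $\tau=0$ is $u_k^0=\frac14g^k(1-y/4)$. By §3, $|u_k^0|\le\frac5{16}$ and $ku_k^0\to1$.

*Away from $1/4$.* Let $|z|\le\frac14$ and $z\ne\frac14$. Then $|1-\tau|=|2zC(z)|<1$, and
$$u_k=z\Bigl(\sum_{j>k}F_j(z,1)-F_{k+1}(z,y)\Bigr)\to0,$$
because $\sum_n C_n4^{-n}<\infty$. So for some $k$ and some $c<1$ we have $|1-\tau|+|u_k|\le c$ on a neighbourhood of $z$. By (9), $S$ converges geometrically there.

*Near $1/4$.* Let $\tau$ be small with $\operatorname{Re}\tau>0.7|\tau|$. Then $\operatorname{Re}(a\tau)\ge\frac23|\tau|$ whenever $|a-1|\le\frac1{30}$. By (9), $w_k=1+\tau/u_k$ satisfies
$$w_{k+1}=w_k\Bigl(1+\frac{\tau}{1-\tau-u_k}\Bigr).$$
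Fix a large $k_0$. Since $ku_k^0\to1$, the inequality $|w_k|\ge1+\frac23k|\tau|$ holds at $k=k_0$ once $\tau$ is small enough. If it holds at some $k\ge k_0$, then
$$|u_k|\le\frac3{2k},\qquad\text{and hence}\qquad |w_{k+1}|\ge\bigl(1+\tfrac23|\tau|\bigr)|w_k|, \tag{10}$$
so it holds at $k+1$. Thus (10) holds for all $k\ge k_0$, and $S$ again converges geometrically, locally uniformly in $\tau$. Since $0.7<\cos\frac\pi4$, the two cases and compactness give a domain $\Delta$ as required.

*The expansion.* Keep $\tau$ as in the previous step. The differences $d_k=u_k-u_k^0$ satisfy $d_{k+1}=(1-u_k^0-u_k)d_k-\tau u_k$. For $k\ge k_0$ we have $|1-u_k^0|\le1-0.9/k$, so (10) gives
$$|d_{k+1}|+2.5|\tau|\le(1+0.6/k)\bigl(|d_k|+2.5|\tau|\bigr).$$
Hence $d_k=O(k^{0.6}|\tau|)$. Let $\lambda(u)=-\log(1-u)-u-u^2/2$. As $\lambda'(u)=O(u^2)$, we get $\lambda(u_k)-\lambda(u_k^0)=O(k^{-1.4}|\tau|)$. By dominated convergence of the difference quotients,
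$$\Lambda:=\sum_{k\ge0}\lambda(u_k)=\Lambda_0(y)+\Lambda_1(y)\tau+o(\tau).$$

The two identities (9) telescope to $\sum_ku_k^2=u_0-\tau S$ and $\prod_k(1-u_k)=\tau/(\tau+u_0)$. Consequently
$$(1-\tau/2)S+u_0/2+\Lambda-\log(\tau+u_0)$$
is a logarithm of $1/\tau$. Being continuous in $y$, it does not depend on $y$. Extracting $[y^m]$ by Cauchy's formula gives
$$z(1-\tau/2)\,G^{[m]}(z)=[y^m]\bigl(u_0/2+\Lambda-\log(\tau+u_0)\bigr).$$
So $G^{[m]}(z)=\alpha-\beta\tau+o(\tau)$ for some constants $\alpha,\beta$.

To identify them, let $z\uparrow\frac14$ along the real axis. By (d), and because each individual term of the following sum is $O(\tau^2)$,
$$G^{[m]}(\tfrac14)-G^{[m]}(z)=\sum_nC_n\,\mathbb P(X_n=2m)(4^{-n}-z^n)\sim\kappa^{[m]}\bigl(2-C(z)\bigr)\sim2\kappa^{[m]}\tau .$$
Thus $\alpha=G^{[m]}(\frac14)$ and $\beta=K^{[m]}/2$. ∎
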